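\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Lap}{\mathscr L}
\newcommand{\Gale}{\mathscr G}
\newcommand{\defeq}{\vcentcolon=}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Fourier transform and Gale duality]{Fourier transform and Gale duality:\\ A short proof by Laplace's method}
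\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douçot and Hohl showed that, for connections on the affine line with a symmetric irregular class at infinity, the Fourier transform acts on recessive and subdominant solutions by Gale duality. Their proof relies on T.~Mochizuki's general theory of the Fourier transform of Stokes structures. We give a short direct proof: A linear relation between recessive solutions can be integrated along rays to a solution of the Fourier transform, and Laplace's method shows that this solution is subdominant in the $i$-th direction exactly when the $i$-th term of the relation vanishes. A dimension count then gives the theorem. The same construction yields the determinantal formula for the Fourier transform of the associated difference equations, for any formal monodromy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
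\tableofcontents

\section{Introduction}

\subsection{General context: Stokes data under the Fourier transform}

The Fourier transform acts on linear differential systems with polynomial coefficients by the substitution $z\mapsto-\partial_w$, $\partial_z\mapsto w$. Its effect on formal solutions is given by the stationary phase formula \cite{Mal,BE2,GL,Sab}. Its effect on Stokes data is harder to describe. General descriptions are the subject of monographs by Malgrange \cite{Mal} and T.~Mochizuki \cite{Moc2}, and Douçot--Hohl \cite{DH1} have turned the latter into an algorithm for a class of connections of pure slope $>1$.

More recently, Douçot--Hohl \cite{DH} found that for \emph{symmetric} irregular classes the answer is a classical operation of linear algebra, the Gale transform. The purpose of this article is to give an elementary proof of their theorem.

\subsection{Our setup: Symmetric irregular classes}

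Fix integers $b>a\geq1$. Let $(E,\nabla)$ be an algebraic connection on $\mathbb A^1(\C)$ with irregular class $\Theta_{a,b}$ at infinity. This means that its exponential factors are the functions $\omega z^{b/a}$ with $\omega^a=1$, each occurring once. Its solution space $V$ has dimension $a$. There are $b$ directions in which an exponential factor is real and negative, and in each of them the solutions of fastest decay form a \emph{recessive line} $V_i^\rec\subset V$. There are also $b$ directions in which an exponential factor is real and positive, and in each of them the solutions of less than maximal growth form a \emph{subdominant hyperplane} $V_i^\sub\subset V$. Denoting annihilators by a superscript $0$, we get two configurations of lines indexed by $i\in\Z/b\Z$:
\[
P^\rec\defeq\big(V,(V_i^\rec)_i\big),\qquad P^\sub\defeq\big(V^*,((V_i^\sub)^0)_i\big).
\]
The Fourier transform $(\widehat E,\widehat\nabla)$ is a connection of the same kind, with a solution space $\widehat V$ of dimension $b-a$, so it defines two more configurations $\widehat P^\rec$ and $\widehat P^\sub$. We number the lines as in \cite{DH}, see Notation~\ref{not:numbering}.

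Let $\mathbf P_{n,b}$ be the groupoid of configurations of $b$ lines in an $n$-dimensional vector space, any $n$ cyclically consecutive ones of which span the space. Let $\Gale$ be the categorical Gale transform of loc.~cit., recalled in Definition~\ref{def:gale}. We will prove the following statement, which is \cite[Theorem~1.1]{DH}.

\begin{theorem}[Douçot--Hohl]\label{thm:main}
For any algebraic connection on $\mathbb A^1$ with irregular class $\Theta_{a,b}$ at infinity, we have $P^\rec,P^\sub\in\mathbf P_{a,b}$ and $\widehat P^\rec,\widehat P^\sub\in\mathbf P_{b-a,b}$, and there are natural isomorphisms
\[
\widehat P^\rec\simeq\Gale(P^\sub),\qquad \widehat P^\sub\simeq\Gale(P^\rec).
\]
\end{theorem}

The connection need not be irreducible, and $a$ and $b$ need not be coprime.

\subsection{Gale transform from Laplace integrals}

The idea of the proof is the following. Take a relation $y_1+\dots+y_b=0$ with $y_j\in V_j^\rec$, let $\gamma_j$ be the ray from the origin on which $y_j$ is recessive, and form
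\begin{equation}\label{eq:intro}
\widehat y(w)=\sum_{j=1}^b\int_{\gamma_j}e^{-zw}\,y_j(z)\,dz.
\end{equation}
When we integrate by parts, the boundary terms at the origin cancel, so $\widehat y$ solves the transformed system. Now let $w$ tend to infinity in the direction for which $-zw$ is positive on $\gamma_i$. If $y_i\neq0$, the $i$-th integral has the largest growth rate that a solution can have. All the other integrals have a smaller rate, by the triangle inequality. Hence $\widehat y$ is subdominant in this direction if and only if $y_i=0$. In particular, $\widehat y$ determines the relation, and by counting dimensions $\widehat V$ \emph{is} the space of relations between the recessive lines. This is the second isomorphism of Theorem~\ref{thm:main}. The first is the same statement for the inverse transform.

Let us compare this with earlier work. In \cite[\S6.2]{DH}, the first isomorphism is obtained by specialising the constructions of \cite[\S8.8 and \S10.5]{Moc2}, and the second is deduced using projective duality. Neither of these ingredients is needed here. We quote only two classical results, which already underlie the statement of the theorem: the existence of solutions with prescribed asymptotics in a sector (Theorem~\ref{thm:asymptotic}), and the formal type of the Fourier transform (Theorem~\ref{thm:formal}).

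The tools themselves are not new. The expression \eqref{eq:intro} is the period of a rapid decay cycle in the sense of Bloch--Esnault \cite{BE1}. Estimating such periods at saddle points is the basis of \cite{Moc1,Moc2}, where the idea is attributed to Beilinson--Bloch--Deligne--Esnault; see also \cite{BEH,KT}. The principle that decaying solutions on one side correspond to growing solutions on the other goes back to Malgrange \cite{Mal}, and the description of Gale duality by a short exact sequence is that of \cite[\S5]{DH}. Our observation is that it suffices to test a single condition, maximal growth, in $b$ directions. For this, one fixed star of straight rays is enough: no contour is deformed, and the same estimate shows that the integrals give all solutions, so no duality theorem for periods is required.

\subsection{Closed formulas from relations between relations}

Any $a+1$ consecutive recessive solutions satisfy a linear relation, and these relations form a difference equation of order $a$. In Theorem~\ref{thm:formula}, we show that \eqref{eq:intro} sends these particular relations to the recessive solutions of $(\widehat E,\widehat\nabla)$. The difference equation of the Fourier transform is then found by solving a triangular linear system.

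This gives the determinants of \cite[Theorem~1.4]{DH}, which are obtained there from the combinatorial Gale transform of Morier-Genoud--Ovsienko--Schwartz--Tabachnikov \cite{MOST}. The dictionary between the coefficients of the difference equations and the entries of the Stokes matrices \cite[Theorem~1.2]{DH} does not involve the Fourier transform. We do not reprove it, and none of our proofs uses it.

\subsection*{Structure of the article}
Section~\ref{sec:solutions} fixes conventions and states the two quoted results. Section~\ref{sec:gale} recalls the Gale transform. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:formulas} derives the closed formulas, and Section~\ref{sec:example} illustrates them for $(a,b)=(2,5)$.

\section{Recessive and subdominant solutions}\label{sec:solutions}

In this section, we describe the subspaces appearing in Theorem~\ref{thm:main} in terms of growth along rays.

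\subsection{Symmetric connections}

We identify a connection on $\mathbb A^1$ with its module $M$ of global sections. This is a module over $D_z\defeq\C[z]\langle\partial_z\rangle$ that is free of finite rank $n$ over $\C[z]$. Its solution space is
\[
V\defeq\Hom_{D_z}(M,\mathcal O(\C)).
\]
A solution $y$ thus assigns an entire function $y(m)$ to each $m\in M$. By evaluating on a basis of $M$, we identify $V$ with the $n$-dimensional solution space of a system $Y'=A(z)Y$, where $A$ is a polynomial matrix.

\begin{definition}
Let $1\leq n<b$ and $\rho\defeq b/n$. We say that $M$ is \emph{symmetric of type $(n,b)$} if, for some constant $c$ with $|c|=1$, its exponential factors at infinity are the functions $c\,\omega z^\rho/\rho$ with $\omega^n=1$, each of multiplicity one.
\end{definition}

A connection with irregular class $\Theta_{a,b}$ takes this form, with $n=a$ and $c=1$, after multiplying $z$ by a positive constant. This divides the dual variable by the same constant and changes no direction or filtration, so we use this normalisation from now on.

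For an exponential factor $q$ and $\theta\in\R$, put
$\nu_q(\theta)\defeq\rho\operatorname{Re}q(e^{\sqrt{-1}\theta})\in[-1,1]$.
We call $\theta$ a \emph{recessive direction} if $\nu_q(\theta)=-1$ for some $q$, and a \emph{dominant direction} if $\nu_q(\theta)=1$ for some $q$. In both cases $q$ is unique. A rotation by $2\pi/b$ multiplies $z^\rho$ by $e^{2\pi\sqrt{-1}/n}$. Hence the directions of either kind form a coset of $\frac{2\pi}b\Z$, and $n$ consecutive recessive directions belong to $n$ different factors. The \emph{Stokes directions} are those at which two of the numbers $\nu_q(\theta)$ coincide; they form a discrete set.

\subsection{Growth rates}

The first result we quote is the classical asymptotic existence theorem.

\begin{theorem}[see {\cite[Theorems 12.3 and 19.1]{Was}}]\label{thm:asymptotic}
Let $M$ be symmetric of type $(n,b)$, and let $I\subset\R$ be a closed interval of length $<\pi/\rho$. The system $Y'=A(z)Y$ has a fundamental matrix $H(z)z^\Lambda e^{Q(z)}$, where $Q$ is the diagonal matrix of exponential factors, $\Lambda$ is constant and diagonal, and $H$ has an asymptotic expansion in $\GL_n\big(\C(\!(z^{-1/n})\!)\big)$ as $z\to\infty$ with $\arg z\in I$.
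\end{theorem}

This is the case of distinct leading eigenvalues. Indeed, in the variable $z^{1/n}$, a truncation of the formal diagonalisation produces a system of Poincaré rank $b$ whose leading matrix has distinct eigenvalues, and \cite[Theorem 12.3]{Was} applies on sectors of opening $\pi/b$ in that variable.

We denote by $y_q\in V$ the columns of this fundamental matrix. The \emph{growth rate} of $y\in V$ in the direction $\theta$ is
\begin{equation}\label{eq:tau}
\tau_\theta(y)\defeq\sup_{m\in M}\ \limsup_{t\to+\infty}\ \frac{\log|y(m)(te^{\sqrt{-1}\theta})|}{t^\rho/\rho}.
\end{equation}
Polynomial factors do not affect the upper limit, so the supremum can be computed on a basis of $M$. Since $Hz^\Lambda$ and its inverse grow at most polynomially, we have
\begin{equation}\label{eq:max}
\tau_\theta\Big(\sum_qc_qy_q\Big)=\max\{\nu_q(\theta)\mid c_q\neq0\}\qquad\text{for }\theta\in I,
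\end{equation}
with $\max\emptyset=-\infty$. Away from the Stokes directions, the filtration of $V$ by $\tau_\theta$ is thus the Stokes filtration. For $\varphi$ recessive and $\theta$ dominant, we set
\[
V^\rec(\varphi)\defeq\{y\in V\mid\tau_\varphi(y)\leq-1\},\qquad
V^\sub(\theta)\defeq\{y\in V\mid\tau_\theta(y)<1\}.
\]
By \eqref{eq:max}, these are a line and a hyperplane. They are respectively the smallest nonzero step and the largest proper step of the Stokes filtration in all nearby non-Stokes directions, so they agree with the subspaces of \cite[\S4.1]{DH}.

A nonzero $y\in V^\rec(\varphi)$ is a multiple of the column $y_q$ with $\nu_q(\varphi)=-1$, for any $I$ containing $\varphi$. No column of the expansion of $H$ is zero. Writing $\zeta=e^{\sqrt{-1}\varphi}$, we therefore have
\begin{align}
|y(m)(t\zeta)|&\leq C(1+t)^Ne^{-t^\rho/\rho}\quad(t\geq0)&&\text{for every }m\in M,\label{eq:upper}\\
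y(m)(t\zeta)&\sim c\,t^\lambda e^{-t^\rho/\rho}\quad(t\to+\infty)&&\text{for some }m\in M,\label{eq:exact}
\end{align}
with constants $C,N>0$, $c\in\C^*$ and $\lambda\in\C$ depending on $y$ and $m$.

The following fact is known (see \cite[\S1.3]{DH} for its history). In Theorem~\ref{thm:main}, it only serves to show that the configurations lie in $\mathbf P_{a,b}$ and $\mathbf P_{b-a,b}$.

\begin{lemma}\label{lem:consecutive}
If $0\neq y\in V^\rec(\varphi)$ and $|\theta-\varphi|<\pi/\rho$, then $\tau_\theta(y)=-\cos(\rho(\theta-\varphi))$. Any $n$ consecutive recessive lines span $V$.
\end{lemma}

\begin{proof}
Choose $I$ containing $\varphi$ and $\theta$. Then $y$ is a multiple of the $y_q$ with $\nu_q(\varphi)=-1$, so $\tau_\theta(y)=\nu_q(\theta)=-\cos(\rho(\theta-\varphi))$.

Next, $n$ consecutive recessive directions lie in an interval of length $2\pi(n-1)/b<2\pi/\rho$. A non-Stokes direction $\theta$ close to its midpoint is at distance $<\pi/\rho$ from all of them. Generators of the $n$ lines then have pairwise distinct growth rates $\nu_q(\theta)$, so they are linearly independent.
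\end{proof}

\subsection{The formal type of the Fourier transform}

The Fourier transform $\widehat M$ is the vector space $M$, made into a $D_w$-module by $w\defeq\partial_z$ and $\partial_w\defeq-z$. The second result we quote is a special case of the stationary phase formula. It says nothing about Stokes data.

\begin{theorem}[see \cite{Mal,BE2,GL} and {\cite[\S5]{Sab}}]\label{thm:formal}
Put $\rho\defeq b/a$ and $\sigma\defeq b/(b-a)$, so that $1/\rho+1/\sigma=1$. Let $M$ be a connection on $\mathbb A^1$ with exponential factors $\omega z^\rho/\rho$, $\omega^a=1$, each of multiplicity one. Then $\widehat M$ is a connection on $\mathbb A^1$ of rank $b-a$, with exponential factors $-\omega w^\sigma/\sigma$, $\omega^{b-a}=1$, each of multiplicity one.
\end{theorem}

Concretely, the factors of $M$ are the branches of $q=zw/\rho$ on the curve $w^a=z^{b-a}$. On this curve $w=dq/dz$, and the Legendre transform $q-zw$ equals $-zw/\sigma$.

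\begin{notation}\label{not:numbering}
Let $V$ and $\widehat V$ be the solution spaces of $M$ and $\widehat M$. For $i\in\Z/b\Z$, we set
\begin{align*}
V_i^\rec&\defeq V^\rec\Big(\frac\pi\rho-\frac{2\pi i}b\Big),&
\widehat V_i^\sub&\defeq\widehat V^\sub\Big(\frac\pi\sigma+\frac{2\pi i}b\Big),\\
V_i^\sub&\defeq V^\sub\Big(-\frac{2\pi i}b\Big),&
\widehat V_i^\rec&\defeq\widehat V^\rec\Big(\frac{2\pi i}b\Big).
\end{align*}
In \cite{DH}, these are $V^\rec_{i,1}$, $\widehat V^\sub_{-i,1}$, $V^\sub_{i,0}$ and $\widehat V^\rec_{-i,0}$. Note that the two directions in the first row add up to $\pi$, and those in the second row add up to $0$.
\end{notation}

\section{Gale transform from short exact sequences}\label{sec:gale}

In this section, we recall the definition of \cite[\S5.2]{DH} and put it in the form in which we will meet it.

\begin{definition}\label{def:gale}
Let $U_1,\dots,U_b$ be hyperplanes in a finite-dimensional vector space $U$. The \emph{Gale transform} of $(U^*,(U_i^0)_i)$ is the cokernel of the natural map $U\to\bigoplus_iU/U_i$, together with the images of the $b$ summands.
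\end{definition}

\begin{lemma}\label{lem:gale}
Let $P=(V,(V_i)_i)\in\mathbf P_{n,b}$, and define its space of relations $K$ by the exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow K\longrightarrow\bigoplus_{i=1}^bV_i\xrightarrow{\ \mathrm{sum}\ }V\longrightarrow0.
\end{equation}
Let $K_i\subset K$ consist of the relations whose $i$-th term is zero, and put $P'\defeq(K^*,(K_i^0)_i)$. Then $P'\in\mathbf P_{b-n,b}$, and there are natural isomorphisms $\Gale(P')\simeq P$ and $\Gale(P)\simeq P'$.
\end{lemma}

\begin{proof}
The lines other than $V_i$ span $V$, so the projection $K\to V_i$ is onto and $K/K_i=V_i$. An element of $b-n$ consecutive hyperplanes $K_i$ is a relation between $n$ consecutive lines, hence is zero. Thus $P'\in\mathbf P_{b-n,b}$, and \eqref{eq:sequence} says that $\Gale(P')\simeq P$. The dual sequence is
\[
0\longrightarrow V^*\longrightarrow\bigoplus_{i=1}^bV^*/V_i^0\longrightarrow K^*\longrightarrow0,
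\]
in which the $i$-th summand maps onto $K_i^0$. This says that $\Gale(P)\simeq P'$.
\end{proof}

\section{Fourier transform from Laplace integrals}\label{sec:proof}

In this section, we identify the solutions of the Fourier transform with the relations between recessive solutions, and deduce Theorem~\ref{thm:main}.

\subsection{Laplace's method}

We need one standard estimate for an integral over the positive real axis.

\begin{lemma}\label{lem:laplace}
Let $\rho,\sigma>1$ with $1/\rho+1/\sigma=1$. Let $g\colon[0,\infty)\to\C$ be continuous, with $g(t)\sim c\,t^\lambda$ as $t\to+\infty$ for some $c\in\C^*$ and $\lambda\in\C$. Then
\[
\log\left|\int_0^\infty e^{xt-t^\rho/\rho}g(t)\,dt\right|\sim\frac{x^\sigma}\sigma\qquad\text{as }x\to+\infty.
\]
\end{lemma}

\begin{proof}
Put $T\defeq x^{\sigma-1}$ and $X\defeq x^\sigma=xT=T^\rho$. Substituting $t=Ts$ turns the integral into
\[
Te^{X/\sigma}J,\qquad J\defeq\int_0^\infty e^{-X\phi(s)}g(Ts)\,ds,\qquad\phi(s)\defeq\frac{s^\rho}\rho-s+\frac1\sigma.
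\]
We have $\phi(1)=\phi'(1)=0$ and $\phi''>0$ on $(0,\infty)$. Hence there is $\delta>0$ such that $\phi(s)\geq\delta(s-1)^2$ for $|s-1|\leq\frac12$, and $\phi(s)\geq\delta|s-1|$ for all other $s\geq0$. As $g$ grows at most polynomially, the second range contributes $O(e^{-\delta X/4})$ to $J$. In the first range, put $s=1+\xi/\sqrt X$. There $T^{-\lambda}g(Ts)$ is uniformly bounded for large $x$, and it tends to $c$ for fixed $\xi$. By dominated convergence,
\[
\sqrt X\,T^{-\lambda}J\longrightarrow c\int_\R e^{-(\rho-1)\xi^2/2}\,d\xi\neq0.
\]
Thus $\log|TJ|=O(\log x)$.
\end{proof}

\subsection{From relations to solutions}

To treat the Fourier transform and its inverse together, we fix a sign $\varepsilon\in\{\pm1\}$. Let $M$ be symmetric of type $(n,b)$, with recessive rays $\gamma_j=\R_{\geq0}\,\zeta_j$, where $|\zeta_j|=1$, and recessive lines $V_j$, for $j\in\Z/b\Z$. As in Lemma~\ref{lem:gale}, let $K$ be the space of relations between these lines, and let $K_i\subset K$ be defined by the vanishing of the $i$-th term. Let $M'$ be the vector space $M$, made into a $D_w$-module by
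\[
w\defeq-\varepsilon\partial_z,\qquad\partial_w\defeq\varepsilon z.
\]

\begin{proposition}\label{prop:key}
Assume that $M'$ is symmetric of type $(b-n,b)$, with dominant rays $\R_{\geq0}\,\varepsilon\zeta_i^{-1}$. Let $V'$ be its solution space and $V_i'\subset V'$ the subdominant hyperplane of the $i$-th ray. For $\bm y=(y_j)_j\in K$ and $m\in M$, put
\begin{equation}\label{eq:L}
\Lap(\bm y)(m)(w)\defeq\sum_{j=1}^b\int_{\gamma_j}e^{\varepsilon zw}\,y_j(m)(z)\,dz,
\end{equation}
the rays being oriented away from $0$. Then $\Lap$ is an isomorphism $K\to V'$, and $\Lap(K_i)=V_i'$ for all $i$.
\end{proposition}

\begin{proof}
Put $\rho=b/n$ and $\sigma=b/(b-n)$.

\emph{Step 1: $\Lap(\bm y)$ is a solution.} By \eqref{eq:upper} and since $\rho>1$, the integrals are entire functions of $w$ and can be differentiated under the integral sign. This gives $\partial_w\big(\Lap(\bm y)(m)\big)=\Lap(\bm y)(\varepsilon zm)$. Integration by parts gives
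\[
\Lap(\bm y)(-\varepsilon\partial_zm)=w\,\Lap(\bm y)(m)+\varepsilon\sum_jy_j(m)(0),
\]
and the last sum vanishes because $\sum_jy_j=0$. Hence $\Lap(\bm y)$ is $D_w$-linear, that is, $\Lap(\bm y)\in V'$.

\emph{Step 2: $\Lap(\bm y)\in V_i'$ if and only if $y_i=0$.} At the point $w=\varepsilon x\zeta_i^{-1}$ of the $i$-th dominant ray, with $x>0$, we have
\[
\Lap(\bm y)(m)(w)=\sum_{j=1}^b\zeta_j\int_0^\infty e^{xt\,\zeta_j/\zeta_i}\,y_j(m)(t\zeta_j)\,dt.
\]
Fix $\kappa\in(0,1)$ with $\operatorname{Re}(\zeta_j/\zeta_i)\leq\kappa$ for all $j\neq i$. By \eqref{eq:upper} and Lemma~\ref{lem:laplace}, for every $m$ the terms with $j\neq i$ have modulus at most
\[
C\int_0^\infty e^{\kappa xt-t^\rho/\rho}(1+t)^N\,dt=\exp\Big((\kappa^\sigma+o(1))\frac{x^\sigma}\sigma\Big).
\]
If $y_i=0$, the growth rate \eqref{eq:tau} of $\Lap(\bm y)$ on this ray is therefore at most $\kappa^\sigma<1$, so $\Lap(\bm y)\in V_i'$. If $y_i\neq0$, choose $m$ such that $y_i(m)$ satisfies \eqref{eq:exact}. By Lemma~\ref{lem:laplace}, the term $j=i$ has modulus $\exp\big((1+o(1))x^\sigma/\sigma\big)$, so it dominates the sum of the others. The growth rate is then $1$, so $\Lap(\bm y)\notin V_i'$.

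\emph{Step 3: $\Lap$ is bijective.} If $\Lap(\bm y)=0$, then $\Lap(\bm y)$ lies in every $V_i'$, so $\bm y=0$ by Step~2. Since $\dim K=b-n=\dim V'$, the map $\Lap$ is an isomorphism, and Step~2 gives $\Lap(K_i)=V_i'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formal}, $M$ and $\widehat M$ are symmetric of types $(a,b)$ and $(b-a,b)$. By Lemma~\ref{lem:consecutive}, we have $P^\rec\in\mathbf P_{a,b}$ and $\widehat P^\rec\in\mathbf P_{b-a,b}$.

We apply Proposition~\ref{prop:key} to $M$ with $\varepsilon=-1$, so that $M'=\widehat M$. The assumption on the rays holds because the directions of $V_i^\rec$ and $\widehat V_i^\sub$ add up to $\pi$. In the notation of Lemma~\ref{lem:gale}, we obtain $\widehat P^\sub\simeq(P^\rec)'$. Hence $\widehat P^\sub\in\mathbf P_{b-a,b}$ and $\widehat P^\sub\simeq\Gale(P^\rec)$.

Next, we apply it to $\widehat M$ with $\varepsilon=+1$ and the two variables exchanged. As $z=-\partial_w$ and $\partial_z=w$, the resulting module is $M$. The assumption on the rays holds because the directions of $\widehat V_i^\rec$ and $V_i^\sub$ add up to $0$. We obtain $P^\sub\simeq(\widehat P^\rec)'$. Hence $P^\sub\in\mathbf P_{a,b}$ and $\Gale(P^\sub)\simeq\widehat P^\rec$.

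Finally, a morphism of connections acts on the solutions of both sides by precomposition, and \eqref{eq:L} commutes with precomposition. So both isomorphisms are natural.
\end{proof}

\begin{remark}
Our signs for the Fourier and Legendre transforms are those of \cite[\S6.1]{DH}. One may prefer to attach Stokes data to horizontal sections, which are the solutions of the dual connection. Duality commutes with the Fourier transform up to $w\mapsto-w$ (see \cite{Mal}). Applying the above to the dual connection therefore gives the same theorem in that convention, with the sign of the transform again fixed by the rule $q\mapsto q-zw$ on exponential factors.
\end{remark}

\section{Fourier transform of difference equations}\label{sec:formulas}

In this section, we use the isomorphism $\Lap\colon K\to\widehat V$, where $K$ is the space of relations between the lines $V_i^\rec$, to write down the recessive solutions of $\widehat M$ and the relations they satisfy.

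\begin{notation}
For every $i\in\Z$, choose a generator $v_i$ of $V_i^\rec$; no periodicity is imposed. By Lemma~\ref{lem:consecutive}, there are unique numbers $\alpha_i^j$ such that
\begin{equation}\label{eq:difference}
\sum_{j=0}^a(-1)^j\alpha_i^j\,v_{i-j}=0,\qquad\alpha_i^a=1.
\end{equation}
We put $\alpha_i^j\defeq0$ for $j<0$ and for $j>a$. Let $e_i\in\bigoplus_{k\in\Z/b\Z}V_k^\rec$ be the vector $v_i$, placed in the summand of index $i\bmod b$. As $a+1\leq b$, the relation \eqref{eq:difference} is a nonzero element
\[
r_i\defeq\sum_{j=0}^a(-1)^j\alpha_i^j\,e_{i-j}\in K.
\]
Following \cite{MOST}, we call \eqref{eq:difference} \emph{superperiodic} if $\alpha_i^0=\alpha_i^a=1$ and $v_{i+b}=(-1)^{a-1}v_i$ for all $i$.
\end{notation}

\begin{theorem}\label{thm:formula}
For $i\in\Z$, the solution $\widehat v_i\defeq(-1)^i\Lap(r_{a-i})$ generates $\widehat V_{-i}^\rec$. These solutions satisfy
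\begin{equation}\label{eq:dual-difference}
\sum_{j=0}^{b-a}(-1)^j\widehat\alpha_i^j\,\widehat v_{i-j}=0,
\end{equation}
where $\widehat\alpha_i^0=1$ and, for $1\leq j\leq b-a$,
\begin{equation}\label{eq:determinant}
\widehat\alpha_i^j=\det\big(\alpha_{a-i+l-1}^{\,a-1-k+l}\big)_{1\leq k,l\leq j}=
\begin{vmatrix}
\alpha_{a-i}^{a-1}&1&&0\\
\alpha_{a-i}^{a-2}&\alpha_{a-i+1}^{a-1}&\ddots&\\
\vdots&&\ddots&1\\
\alpha_{a-i}^{a-j}&\cdots&\cdots&\alpha_{a-i+j-1}^{a-1}
\end{vmatrix}.
\end{equation}
If \eqref{eq:difference} is superperiodic, then so is \eqref{eq:dual-difference}, that is, $\widehat\alpha_i^{b-a}=1$ and $\widehat v_{i+b}=(-1)^{b-a-1}\widehat v_i$.
\end{theorem}

\begin{proof}
Fix $i$ and put $p\defeq a-i$. Let $\bm y\in K$ be such that $\Lap(\bm y)$ generates $\widehat V_{-i}^\rec$. For $0<k<b-a$, the directions of $\widehat V_{-i-k}^\sub$ and $\widehat V_{-i}^\rec$ differ by $\pi/\sigma-2\pi k/b$, which has absolute value $<\pi/\sigma$. By Lemma~\ref{lem:consecutive} we have $\Lap(\bm y)\in\widehat V_{-i-k}^\sub$, so $y_{-i-k}=0$ by Proposition~\ref{prop:key}. The remaining indices modulo $b$ are $p-a,\dots,p$. Hence $\bm y$ is a multiple of $r_p$, which proves the first claim.

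By Lemma~\ref{lem:consecutive}, there is a unique relation \eqref{eq:dual-difference} with $\widehat\alpha_i^0=1$. Applying $\Lap^{-1}$ to it gives
\begin{equation}\label{eq:syzygy}
\sum_{j=0}^{b-a}\widehat\alpha_i^j\,r_{p+j}=0.
\end{equation}
This involves the vectors $e_{p-a},\dots,e_{p-a+b}$, of which only the first and the last lie in the same summand. For $1\leq k\leq b-a$, the coefficient of $e_{p-a+k}$ must therefore vanish, which reads
\[
\widehat\alpha_i^k=\sum_{j=0}^{k-1}(-1)^{k-1-j}\,\alpha_{p+j}^{a-k+j}\,\widehat\alpha_i^j.
\]
The determinants in \eqref{eq:determinant} satisfy the same recursion, by expansion along the last row. This proves the formula.

In the superperiodic case, we have $e_{k+b}=(-1)^{a-1}e_k$ and $r_{k+b}=(-1)^{a-1}r_k$ for all $k$, so $\widehat v_{i+b}=(-1)^{b-a-1}\widehat v_i$. The component of \eqref{eq:syzygy} of index $p-a$ is $(-1)^ae_{p-a}+\widehat\alpha_i^{b-a}e_{p-a+b}=0$, so $\widehat\alpha_i^{b-a}=1$.
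\end{proof}

\begin{remark}
In the superperiodic case, $\alpha_i^j$ and $\widehat\alpha_i^j$ are the frieze entries $\alpha_{i,1}^j$ and $\widehat\alpha_{i,0}^j$ of \cite{DH}, which are shown there to be the nontrivial Stokes matrix entries up to explicit signs. Under this dictionary, \eqref{eq:determinant} is the formula of \cite[Theorem~1.4]{DH}. A superperiodic choice of the $v_i$ requires a condition on the formal monodromy, whereas \eqref{eq:dual-difference} and \eqref{eq:determinant} hold without it.
\end{remark}

\section{An example: The pentagon}\label{sec:example}

Let us spell this out for $(a,b)=(2,5)$, the Painlevé~I case of \cite[\S11]{DH}. Take a superperiodic choice of the $v_i$ and write $\alpha_i\defeq\alpha_i^1$. Then $r_i=e_i-\alpha_ie_{i-1}+e_{i-2}$, and the five recessive lines of the rank three connection $\widehat M$ are generated by
\[
\Lap(r_i)=\int_{\gamma_i}e^{-zw}v_i\,dz-\alpha_i\int_{\gamma_{i-1}}e^{-zw}v_{i-1}\,dz+\int_{\gamma_{i-2}}e^{-zw}v_{i-2}\,dz.
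\]
Theorem~\ref{thm:formula} gives $\widehat\alpha_i^1=\alpha_{2-i}$ and $\widehat\alpha_i^2=\alpha_{2-i}\alpha_{3-i}-1$, in agreement with loc.~cit. The identity \eqref{eq:syzygy} becomes
\[
r_p+\alpha_p\,r_{p+1}+(\alpha_p\alpha_{p+1}-1)\,r_{p+2}+r_{p+3}=0.
\]
Its coefficient of $e_{p+2}$, which was not used in the proof, yields $\alpha_p\alpha_{p+1}=1+\alpha_{p+3}$. These are the relations of Gauss' pentagramma mirificum.

\end{document}
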